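\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{A gap above perfect difference sets,\\
featuring a polarity of an incomplete plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

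\begin{document}
\maketitle

\begin{abstract}
We show that a large Sidon set of odd size cannot be almost perfect without being perfect.

A Sidon set with $k$ elements needs an abelian group of order at least $k^2-k+1$.
We prove that if $k$ is odd and the order is $k^2-k+1+d$ with $d\ge1$, then $k\le d^2+3d+1$.
It follows that for every $k\equiv3\pmod4$ with $k\ge7$, the order must exceed $k^2-k+\sqrt{k}-\frac12$.
The corresponding question for even $k$ remains open.

The proof extends the parity argument that Alexeev and Mixon used against Erd\H{o}s's extension conjecture to planes in which some lines fail to meet.
The same argument shows that an abelian group with a noncyclic Sylow $2$-subgroup has no nontrivial near-factorization.
\end{abstract}

\section{Introduction}\label{section:intro}

A reader who wants to see the main idea in its simplest form may turn first to Section~\ref{section:direct}, which uses nothing from the other sections except Definition~\ref{def:near}.

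Throughout, $G$ is a finite abelian group of order~$v$, written additively.

\begin{definition}
A set $B\subseteq G$ is a \emph{Sidon set} if no two ordered pairs $(b,b')$ of distinct elements of~$B$ have the same difference $b-b'$.
Its \emph{leave}~$L$ is the set of nonzero elements of~$G$ that are not such differences, and its \emph{deficiency} is $d=\abs{L}$.
A \emph{perfect difference set} is a Sidon set of deficiency zero.
\end{definition}
\begin{remark}
When $G$ is cyclic, Sidon sets also go by the name \emph{modular Golomb rulers}.
\end{remark}

\begin{observation}\label{obs:basic}
Let $B\subseteq G$ be a Sidon set of size~$k$. Then:
\begin{itemize}
\item[(a)] $v=k^2-k+1+d$;
\item[(b)] every element of order~$2$ lies in~$L$;
\item[(c)] if $b+b'=c+c'$ with all four terms in~$B$, then $(c,c')$ is $(b,b')$ or $(b',b)$.
\end{itemize}
\end{observation}
\begin{proof}
There are $k(k-1)$ distinct nonzero differences, which gives~(a).
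If $b-b'$ had order~$2$, then it would equal $b'-b$, which gives~(b).
For~(c), rewrite the equation as $b-c=c'-b'$.
Either both sides vanish, or $(b,c)=(c',b')$.
\end{proof}

Singer~\cite{Singer} constructed a perfect difference set of size $q+1$ for every prime power~$q$.
Bose~\cite{Bose} constructed a Sidon set of size~$q$ in $\bbZ/(q^2-1)\bbZ$, whose deficiency is $q-2$.
So small positive deficiencies do occur for small sizes.
For instance, $\{0,1,3\}\bmod 8$ has leave $\{4\}$, and $\{0,1,4,9,11\}\bmod{23}$ has leave $\{6,17\}$.

The basic extremal question was studied for cyclic groups by Graham and Sloane~\cite{GS}; see also section~\textbf{C10} of Guy~\cite{Guy}.

\begin{problem}\label{problem:m}
Let $m(k)$ be the least order of an abelian group that contains a Sidon set of size~$k$.
By how much does $m(k)$ exceed the counting bound $k^2-k+1$?
\end{problem}

To improve the counting bound, one has to exclude sets that are nearly perfect as well as sets that are perfect.
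The first obstacle is the following.

\begin{problem}\label{problem:d}
Fix $d\ge1$.
Are there arbitrarily large Sidon sets of deficiency~$d$?
\end{problem}

Existence questions for small positive deficiency have been pursued by Funk~\cite{Funk}, by Buratti and Stinson~\cite{BS}, and by Gordon~\cite{Gordon}, among others.
The main tools are exhaustive search for small~$k$ and arithmetic conditions of Bruck--Ryser type.
The latter exclude infinitely many pairs $(v,k)$, but they depend on the prime factors of~$v$ and treat one order at a time.
Much more is known when $d=0$, thanks to Hall's theory of multipliers~\cite{Hall}; see for example Peluse~\cite{Peluse}.
That theory starts from the hypothesis that no difference is missing.

We answer Problem~\ref{problem:d} in the negative for sets of odd size, for every~$d$ and in every abelian group.

\begin{restatable}{theorem}{theoremgap}\label{theorem:gap}
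If a Sidon set in a finite abelian group has odd size~$k$ and deficiency $d\ge1$, then
\[ k\le d^2+3d+1. \]
\end{restatable}

Thus about $\sqrt{k}$ consecutive group orders above $k^2-k+1$ are forbidden, whatever their factorizations.
This gives a lower bound in Problem~\ref{problem:m}.

\begin{restatable}{corollary}{corollarym}\label{corollary:m}
If $k\equiv3\pmod4$ and $k\ge7$, then $m(k)>k^2-k+\sqrt{k}-\frac12$.
\end{restatable}

To our knowledge, no published result improves the counting bound by a power of~$k$ for infinitely many~$k$, even for cyclic groups.

Our starting point is the paper of Alexeev and Mixon~\cite{AM}, who, following Hall~\cite{Hall} and Baer~\cite{Baer}, showed that some finite Sidon sets lie in no finite perfect difference set.
Their key step pairs off the solutions of $a=b+c-b'$ by exchanging $b$ and~$c$, and then reads off the parity of the number of solutions with $b=c$.
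We show that a missing difference can disturb this parity for only $k$ values of~$a$.
When few differences are missing, enough parity survives to force the rigid structure found in the perfect case.
That structure in turn leaves no room for any missing difference.

The same involution applies to another kind of almost perfect object.

\begin{definition}\label{def:near}
A \emph{near-factorization} of~$G$ is a pair of subsets $(A,B)$ such that every nonzero element of~$G$ has exactly one representation $a+b$ with $a\in A$ and $b\in B$, while $0$ has none.
It is \emph{nontrivial} if $\abs{A},\abs{B}\ge2$.
\end{definition}

A question going back to de Caen, Gregory, Hughes, and Kreher~\cite{CGHK} asks whether any noncyclic abelian group has a nontrivial near-factorization.
They found congruence conditions on $\abs{A}$ and $\abs{B}$, and Kreher, Martin, and Stinson~\cite{KMS} combined such conditions with computer searches to exclude the small groups.
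We settle the question for every group that is noncyclic at the prime~$2$.

\begin{restatable}{theorem}{theoremnear}\label{theorem:near}
If a finite abelian group has a nontrivial near-factorization, then its Sylow $2$-subgroup is cyclic.
\end{restatable}

These results leave three things open.
We do not resolve Problem~\ref{problem:d} for even~$k$, we do not determine the order of growth in Problem~\ref{problem:m}, and Theorem~\ref{theorem:near} says nothing about odd primes.

Section~\ref{section:even} records what the older arithmetic method gives for even sizes.
Section~\ref{section:direct} proves Theorem~\ref{theorem:near}.
Section~\ref{section:plane} sets up the geometry of a Sidon set, and Section~\ref{section:main} uses it to prove Theorem~\ref{theorem:gap}.
Section~\ref{section:perfect} deduces Corollary~\ref{corollary:m}, and Section~\ref{section:future} lists some questions.

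\section*{Acknowledgments}

The involution used below is taken from~\cite[Section~3]{AM}.
For $d=0$, Propositions~\ref{prop:parity} and~\ref{prop:collinear} are results of Baer~\cite{Baer}, as applied to difference sets by Hall~\cite{Hall}.
The counting in Proposition~\ref{prop:heavy} is modeled on Bruen's argument for blocking sets~\cite{Bruen}.
Leung and Zhou~\cite{LZ} combined congruences with first and second moments in a similar way in their work on perfect Lee codes.
Proposition~\ref{prop:hughes} is a known result, and the proof we include follows Wilbrink~\cite{Wilbrink}.

\section{Some brief remarks on even sizes}\label{section:even}

Here is the status of Problem~\ref{problem:d}, alongside the perfect case.
\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|cc}
Arbitrarily large examples? & $d=0$ & fixed $d\ge1$\\
\hline
$k$ \textit{odd} & Yes (Singer) & No (Theorem~\ref{theorem:gap})\\
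$k$ \textit{even} & Yes (Singer) & Open (but see Claim~\ref{claim:density})
\end{tabular}
\end{center}

The following is a routine argument of Bruck--Ryser type.
We include it for comparison and do not use it later.

\begin{claim}\label{claim:density}
For each fixed $d\ge0$, the sizes of Sidon sets of deficiency~$d$ form a set of natural density zero.
\end{claim}
\begin{proof}
We have $4v=(2k-1)^2+(4d+3)$.
If $p$ is a prime with $p\equiv1\pmod{4(4d+3)}$, then $-(4d+3)$ is a square modulo~$p$, so $p\mid v$ for all $k$ in some residue class modulo~$p$.
The reciprocals of these primes have a divergent sum.
It therefore suffices to fix one such~$p$ and consider only those $k$ with $p\mid v$.

Let $\chi$ be a character of~$G$ of order~$p$, and put $\alpha=\sum_{b\in B}\chi(b)$ and $\eta=\sum_{l\in L}\chi(l)$.
Then $\alpha\overline{\alpha}=k-1-\eta$.
There are only finitely many possibilities for the real number~$\eta$, so we fix it as well.

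A prime $\ell\equiv-1\pmod p$ splits completely in the real subfield of the $p$th cyclotomic field.
Each prime $\mathfrak{l}$ of that subfield above~$\ell$ is inert in the full field, so the $\mathfrak{l}$-adic valuation of $\alpha\overline\alpha$ is not~$1$.
The residue ring modulo $\mathfrak{l}^2$ is $\bbZ/\ell^2\bbZ$, so this excludes $\ell-1$ classes of $k$ modulo~$\ell^2$.
The product of $1-(\ell-1)/\ell^2$ over all such~$\ell$ is zero.
\end{proof}

\section{A direct solution for near-factorizations}\label{section:direct}

This section needs no geometry.

\theoremnear*
\begin{proof}
Let $(A,B)$ be a nontrivial near-factorization of~$G$, and write $r=\abs{A}$ and $s=\abs{B}$, so that $rs=v-1$.
Suppose that the Sylow $2$-subgroup is not cyclic.
Then $q=\abs{G/2G}$ is a power of~$2$ with $q\ge4$, and both $r$ and $s$ are odd.

We first recover a known description~\cite{CGHK} of how $A$ and $B$ are distributed among the cosets of~$2G$.
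If $\varepsilon$ is a nontrivial character of $G/2G$, then the integers $\sum_{a\in A}\varepsilon(a)$ and $\sum_{b\in B}\varepsilon(b)$ have product~$-1$, so each is $\pm1$.
By Parseval's identity,
\[ \sum_{C\in G/2G}\Bigl(\abs{A\cap C}-\frac rq\Bigr)^2=\frac{q-1}{q}. \]
Let $t$ be the remainder of $r$ modulo~$q$, so that $1\le t\le q-1$.
For any $q$ integers with sum~$r$, the corresponding sum of squares is at least $t(q-t)/q$, with equality only if any two of the integers differ by at most~$1$.
Since $t(q-t)\ge q-1$, we conclude that $t\in\{1,q-1\}$ and that the numbers $\abs{A\cap C}$ differ by at most~$1$.
The same holds for~$B$.

Because $rs\equiv-1\pmod q$, after exchanging $A$ and~$B$ if necessary we may write
\[ r=cq+1,\qquad s=c'q-1. \]
Here $c\ge1$, since $r\ge2$.
Some coset~$C$ then satisfies $\abs{B\cap C}=c'-1$.
For this coset we also have $\abs{A\cap C}\le c+1$ and $\abs{C}=(rs+1)/q=rc'-c$.

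Now take any $g\in C\setminus A$.
For each $a\in A$ the element $g-a$ is nonzero, so there is a unique $a'\in A$ with $g-a-a'\in B$.
This condition is symmetric in $a$ and~$a'$, so $a\mapsto a'$ is an involution of~$A$.
As $r$ is odd, the involution has a fixed point.
That is, $g=2a+b$ for some $a\in A$ and $b\in B$, and necessarily $b\in C$.

Hence $\abs{C\setminus A}\le r\,\abs{B\cap C}$, which gives
\[ rc'-c-(c+1)\le r(c'-1). \]
So $cq+1=r\le2c+1$, contradicting $q\ge4$ and $c\ge1$.
\end{proof}

\begin{remark}
The last line fails for $q=2$, as it must.
The pair $A=\{0,1,2\}$, $B=\{1,4,7\}$ is a near-factorization of $\bbZ/10\bbZ$.
\end{remark}

\section{Abelian partial planes}\label{section:plane}

From now on, $B\subseteq G$ is a Sidon set of size $k\ge2$, with leave~$L$ and deficiency~$d$.
Let $\rho(x)$ be the number of pairs $(b,b')\in B\times B$ with $b-b'=x$.
Thus
\begin{equation}\label{eq:rho}
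\rho(x)=\begin{cases}k&\text{if }x=0,\\ 0&\text{if }x\in L,\\ 1&\text{otherwise.}\end{cases}
\end{equation}

\begin{definition}
The \emph{points} are the elements of~$G$, and the \emph{lines} are the translates $\ell_a=B+a$ with $a\in G$.
\end{definition}

\begin{lemma}\label{lemma:incidence}
Every point lies on exactly $k$ lines.
The lines $\ell_a$ and $\ell_{a'}$ have $\rho(a-a')$ points in common, and the points $g$ and $g'$ lie on $\rho(g-g')$ common lines.
In particular, the $v$ lines are distinct, two distinct lines share at most one point, and two distinct points share at most one line.
\end{lemma}
\begin{proof}
The lines through $g$ are the $\ell_{g-b}$ with $b\in B$.
Common points of $\ell_a$ and $\ell_{a'}$ correspond to solutions of $b+a=b'+a'$.
Common lines through $g$ and $g'$ correspond to solutions of $g-b=g'-b'$.
\end{proof}

When $d=0$ and $k\ge3$, this is a projective plane of order $k-1$.
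In general, each line is disjoint from exactly $d$ others.
We will study how the lines meet one particular set of points.

\begin{definition}
Let $O=\{2b : b\in B\}$, and put $X(a)=\abs{O\cap\ell_a}$.
The line $\ell_a$ is \emph{even} if $X(a)$ is even, and \emph{empty} if $X(a)=0$.
\end{definition}

By Observation~\ref{obs:basic}(c), the elements $2b$ are distinct.
Hence $\abs{O}=k$, and $X(a)$ is the number of $b\in B$ with $2b-a\in B$.

\begin{lemma}\label{lemma:counts}
The function $X$ has the following properties:
\begin{itemize}
\item[(a)] $\sum_{a\in G}X(a)=k^2$;
\item[(b)] $\sum_{a\in G}X(a)(X(a)-1)\ge k(k-1)-d(d+1)$;
\item[(c)] if $g\notin O$, then $\sum_{a:\,g\in\ell_a}(X(a)-1)\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
Each of the $k$ points of~$O$ lies on $k$ lines, which gives~(a).

The sum in~(b) counts ordered pairs of distinct points of~$O$ that share a line.
The pair $(2b,2b')$ fails to share a line exactly when $2(b-b')\in L$.
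Distinct pairs have distinct values of $b-b'$, so the number of failures is at most the number of $x\in G$ with $2x\in L$.
By Observation~\ref{obs:basic}(b), the doubling map on~$G$ has a kernel of size at most $d+1$.
So there are at most $d(d+1)$ such~$x$.

For~(c), each point of~$O$ lies on at most one of the $k$ lines through~$g$.
The values of $X$ on these lines therefore add up to at most~$k$.
\end{proof}

\section{Polarities and the remainder of the proof}\label{section:main}

The correspondence $x\rightleftharpoons B-x$ between points and lines preserves incidence, whether or not $B$ is perfect.
It is the polarity used in~\cite{Hall,AM}, and a point~$x$ is \emph{absolute} if it lies on $B-x$, that is, if $2x\in B$.
The point $b+y$ of the line $\ell_y$ is absolute exactly when $2b+2y\in B$, so $\ell_y$ carries $X(-2y)$ absolute points.
Thus statements about $X$ are statements about absolute points.
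We work with $X$ because this lets us treat groups of odd and even order together.

In a projective plane of even order, Baer showed that every line carries an odd number of absolute points.
We begin by locating the exceptions when $d>0$.

\begin{proposition}\label{prop:parity}
Suppose $k$ is odd.
Then $\ell_a$ is even if and only if the number of representations $a=b+l$ with $b\in B$ and $l\in L$ is odd.
\end{proposition}
\begin{proof}
Let $N(a)$ be the number of such representations, and consider
\[ S=\{(b,c)\in B\times B : b+c-a\in B\}. \]
The exchange $(b,c)\mapsto(c,b)$ is an involution of~$S$ with $X(a)$ fixed points.
Hence $\abs{S}\equiv X(a)\pmod2$.

On the other hand, for a given~$b$, the admissible $c$ correspond to the representations $a-b=c-b'$ with $c,b'\in B$.
By~\eqref{eq:rho},
\[ \abs{S}=\sum_{b\in B}\rho(a-b)=k+(k-1)\mathbf{1}_B(a)-N(a). \]
Since $k$ is odd, we obtain $X(a)\equiv1+N(a)\pmod2$.
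\end{proof}

\begin{remark}
Take $B=\{0,1,3\}$ modulo~$8$, so that $L=\{4\}$ and $O=\{0,2,6\}$.
The values $X(0),\dotsc,X(7)$ are $1,1,1,1,0,2,1,2$.
The even ones occur at $B+4=\{4,5,7\}$.
\end{remark}

We need to bound the number of even lines from both sides, and to know that they are spread out.

\begin{proposition}\label{prop:even}
Suppose $k$ is odd.
The number of even lines is at least $d(k-d+1)$ and at most $kd$.
Moreover, each point lies on at most $2d$ even lines.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:parity}, if $\ell_a$ is even then $a\in B+L$.
This gives the upper bound $kd$.

The $d$ sets $B+l$ with $l\in L$ pairwise share at most one element, by Lemma~\ref{lemma:incidence}.
So each of them has at least $k-(d-1)$ elements that belong to none of the others.
Every such element~$a$ has exactly one representation $b+l$, so $\ell_a$ is even.
This gives the lower bound.

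Finally, suppose that the line $\ell_{g-b}$ through~$g$ is even.
Then $g-l=b+b'$ for some $l\in L$ and $b'\in B$.
By Observation~\ref{obs:basic}(c), each $l$ allows at most two values of~$b$.
\end{proof}

Next we show that a line containing more than a few points of~$O$ must contain all of them.

\begin{proposition}\label{prop:heavy}
Suppose $k$ is odd and $k>(d+1)(d+2)$.
If $\ell_a\ne O$, then $X(a)\le d+1$.
\end{proposition}
\begin{proof}
Write $j=X(a)$, and suppose that $j\ge d+2$.
The sets $\ell_a$ and $O$ are different and both have size~$k$, so $\ell_a\setminus O$ consists of $k-j\ge1$ points.

Let $g$ be one of these points.
In the sum of Lemma~\ref{lemma:counts}(c), the line $\ell_a$ contributes $j-1$, each empty line contributes~$-1$, and every other line contributes a nonnegative amount.
So at least $j-1$ empty lines pass through~$g$.
Empty lines are even, and Proposition~\ref{prop:even} gives
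\begin{equation}\label{eq:local}
j\le 2d+1.
\end{equation}
An empty line is different from $\ell_a$, so it passes through at most one of the $k-j$ points~$g$.
Proposition~\ref{prop:even} therefore also gives
\begin{equation}\label{eq:global}
(k-j)(j-1)\le kd.
\end{equation}

We have $k>d^2+3d+2\ge4d+1$, so \eqref{eq:local} implies $j\le(k+1)/2$.
The function $t\mapsto(k-t)(t-1)$ is increasing for $t\le(k+1)/2$.
Hence
\[ (k-j)(j-1)\ge(k-d-2)(d+1)=kd+k-(d+1)(d+2)>kd, \]
contradicting~\eqref{eq:global}.
\end{proof}

We can now extend Baer's theorem on collinear absolute points.

\begin{proposition}\label{prop:collinear}
Suppose $k$ is odd and $k>(d+1)(d+2)$.
Then $O$ is a line.
\end{proposition}
\begin{proof}
Suppose not.
Then $X(a)\le d+1$ for every~$a$, by Proposition~\ref{prop:heavy}.
Let $z$ be the number of empty lines, so that $z\le kd$ by Proposition~\ref{prop:even}.
By Lemma~\ref{lemma:counts}(a) and Observation~\ref{obs:basic}(a),
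\[ \sum_{a:\,X(a)\ge1}(X(a)-1)=k^2-(v-z)=k-1-d+z\le(k-1)(d+1). \]
Combining this with Lemma~\ref{lemma:counts}(b) yields
\[ k(k-1)-d(d+1)\le\sum_{a\in G}X(a)(X(a)-1)\le(k-1)(d+1)^2. \]
Equivalently,
\[ (k-1)\bigl(k-(d+1)^2\bigr)\le d(d+1). \]
But our hypothesis gives $k-1>d$ and $k-(d+1)^2>d+1$, a contradiction.
\end{proof}

\theoremgap*
\begin{proof}
Suppose that $k>d^2+3d+1$.
Since $k$ is odd and $(d+1)(d+2)=d^2+3d+2$ is even, we have $k>(d+1)(d+2)$.
By Proposition~\ref{prop:collinear}, there is some $a_0$ with $O=\ell_{a_0}$.

Lemma~\ref{lemma:incidence} now gives $X(a)=\rho(a-a_0)$ for every~$a$.
By~\eqref{eq:rho} and the oddness of~$k$, this is even exactly when $a-a_0\in L$.
So there are exactly $d$ even lines.

By Proposition~\ref{prop:even}, there are at least $d(k-d+1)$ even lines.
Since $d\ge1$, this forces $k\le d$, a contradiction.
\end{proof}

\section{The perfect case and the smallest group}\label{section:perfect}

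To pass from Theorem~\ref{theorem:gap} to a bound on $m(k)$, we must also exclude $d=0$.
For $k\equiv3\pmod4$ this is classical~\cite{Hughes,Wilbrink}, and it follows quickly from what we have already proved.

\begin{proposition}\label{prop:hughes}
If a perfect difference set in a finite abelian group has size $k\equiv3\pmod4$, then $k=3$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:collinear} with $d=0$, we have $\{2b:b\in B\}=B+a$ for some~$a$.
After replacing $B$ by $B-a$, we may assume that doubling permutes~$B$.

We compute in the integral group ring of~$G$.
Identify each set with the sum of its elements, write $1$ for the identity of the ring, and write $\overline{B}$ for the set of negatives of elements of~$B$.
Put $n=k-1$, so that $n/2$ is odd.
Let $\Lambda$ be the set of sums of two distinct elements of~$B$.
Then
\[ B\overline{B}=n+G\qquad\text{and}\qquad B^2=B+2\Lambda. \]
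Evaluating $B^2\overline{B}$ in two ways gives $n+G+2\Lambda\overline{B}=nB+kG$.
Hence
\[ \Lambda\overline{B}=\frac n2\,(B-1+G)\equiv B+1+G\pmod2. \]
Multiply this congruence by~$\overline{B}$.
The left side is unchanged modulo~$2$, because $\overline{B}^2\equiv\overline{B}$.
The right side becomes $n+G+\overline{B}+kG\equiv\overline{B}$.
Therefore $G\equiv B+\overline{B}+1\pmod2$.
Comparing supports gives $k^2-k+1\le2k+1$, and so $k\le3$.
\end{proof}

\corollarym*
\begin{proof}
By Proposition~\ref{prop:hughes}, a Sidon set of size~$k$ has deficiency $d\ge1$.
Theorem~\ref{theorem:gap} gives $k\le d^2+3d+1<(d+\frac32)^2$.
So $d>\sqrt{k}-\frac32$, and $v=k^2-k+1+d>k^2-k+\sqrt{k}-\frac12$.
\end{proof}

\begin{remark}
The same bound holds for every odd $k$ for which no abelian group has a perfect difference set of size~$k$.
Under the prime power conjecture, this includes every odd $k\ge3$ for which $k-1$ is not a power of~$2$.
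\end{remark}

\section{Future directions}\label{section:future}

The most obvious task is Problem~\ref{problem:d} for even~$k$.
There the involution shows that $X(a)$ is usually even.
This is the behavior of an oval, so it is compatible with the counts in Lemma~\ref{lemma:counts}, and we see no contradiction.

For odd~$k$, the least positive deficiency exceeds $\sqrt{k}-\frac32$, and by Bose's construction it is at most $k-2$ when $k$ is a prime power.
Which bound is closer to the truth?
Our argument stops near $\sqrt{k}$ because it cannot then distinguish $O$ from a set that resembles a Baer subplane.
If the answer were $k-2$ for all large odd~$k$, then Bose's sets would attain $m(q)$ for all large prime powers $q\equiv3\pmod4$.

Finally, does Theorem~\ref{theorem:near} hold for every Sylow subgroup?
Rotating $p$-tuples in place of exchanging pairs gives a congruence for each prime~$p$.
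However, the exceptional set is then a $(p-1)$-fold sumset of~$A$, which is too large for our count.

\begin{thebibliography}{99}

\bibitem{AM} B.~Alexeev and D.~G.~Mixon, Forbidden Sidon subsets of perfect difference sets, featuring a human-assisted proof, arXiv preprint, October 2025.

\bibitem{Baer} R.~Baer, Polarities in finite projective planes, \emph{Bull. Amer. Math. Soc.} 52 (1946), 77--93.

\bibitem{Bose} R.~C.~Bose, An affine analogue of Singer's theorem, \emph{J. Indian Math. Soc. (N.S.)} 6 (1942), 1--15.

\bibitem{Bruen} A.~Bruen, Baer subplanes and blocking sets, \emph{Bull. Amer. Math. Soc.} 76 (1970), 342--344.

\bibitem{BS} M.~Buratti and D.~R.~Stinson, New results on modular Golomb rulers, optical orthogonal codes and related structures, \emph{Ars Math. Contemp.} 20 (2021), 1--27.

\bibitem{CGHK} D.~de~Caen, D.~A.~Gregory, I.~G.~Hughes, and D.~L.~Kreher, Near-factors of finite groups, \emph{Ars Combin.} 29 (1990), 53--63.

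\bibitem{Funk} M.~Funk, Cyclic difference sets of positive deficiency, \emph{Bull. Inst. Combin. Appl.} 53 (2008), 47--56.

\bibitem{Gordon} D.~M.~Gordon, Modular Golomb rulers and almost difference sets, arXiv preprint, 2024.

\bibitem{GS} R.~L.~Graham and N.~J.~A.~Sloane, On additive bases and harmonious graphs, \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 382--404.

\bibitem{Guy} R.~K.~Guy, \emph{Unsolved Problems in Number Theory}, 3rd ed., Springer, 2004.

\bibitem{Hall} M.~Hall, Jr., Cyclic projective planes, \emph{Duke Math. J.} 14 (1947), 1079--1090.

\bibitem{Hughes} D.~R.~Hughes, Generalized incidence matrices over group algebras, \emph{Illinois J. Math.} 1 (1957), 545--551.

\bibitem{KMS} D.~L.~Kreher, W.~J.~Martin, and D.~R.~Stinson, Uniqueness and explicit computation of mates in near-factorizations, arXiv preprint, 2024.

\bibitem{LZ} K.~H.~Leung and Y.~Zhou, No lattice tiling of $\mathbb{Z}^n$ by Lee sphere of radius~2, arXiv:1808.08520.

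\bibitem{Peluse} S.~Peluse, An asymptotic version of the prime power conjecture for perfect difference sets, \emph{Math. Ann.} 380 (2021), 1387--1425.

\bibitem{Singer} J.~Singer, A theorem in finite projective geometry and some applications to number theory, \emph{Trans. Amer. Math. Soc.} 43 (1938), 377--385.

\bibitem{Wilbrink} H.~A.~Wilbrink, A note on planar difference sets, \emph{J. Combin. Theory Ser. A} 38 (1985), 94--95.

\end{thebibliography}

\end{document}
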